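\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\C{{\mathbb C}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}}
\def\N{{\mathbb N}} \def\Q{{\mathbb Q}} \def\Qa{\Q^{\mathrm{alg}}}
\def\cD{{\mathcal D}} \def\cE{{\mathcal E}} \def\cS{{\mathcal S}}
\def\e{\varepsilon}
\def\secref#1{\S\ref{#1}}

\begin{document}

\title{Counting algebraic relations on analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X\subset\C^n$ be a compact piece of a Zariski dense analytic
  curve, and let $X(k,g,h)$ be the set of its points that lie on a
  $k$-dimensional variety over $\Q$ of degree at most $g$ and
  logarithmic height at most $h$. Binyamini, Hirata-Kohno, Kawashima
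  and Salant conjectured that for tame curves and $k\le n-2$ the size
  of this set is polynomial in $g+h$. For certain trajectories of
  vector fields and $k<\sqrt n-1$ they covered it by polynomially many
  small balls.

  We prove the conjectured bound on the number of points for
  $k\le n/2-1$, assuming only a polynomial zero estimate for the curve.

  The result applies to holomorphic curves definable in sharply
  o-minimal structures, and to solutions of linear differential
  equations over $\Qa(z)$ with arbitrary initial conditions.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

For a set $X\subset\C^n$ and integers $k\ge0$ and $g,h\ge1$, put
\begin{equation}
  X(k,g,h):=\bigcup_W\, (X\cap W).
\end{equation}
The union is over the varieties $W\subset\C^n$ defined over $\Q$, of
pure dimension $k$, degree at most $g$ and logarithmic height at most
$h$. The height of $W$ is the height of its Chow form. Thus $X(0,g,h)$
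consists of algebraic points, and a bound for its size that is
polynomial in $g$ and $h$ is the conclusion of Wilkie's conjecture
\cite{pw,bnz:wilkie}.

Binyamini, Hirata-Kohno, Kawashima and Salant
\cite[Conjecture~1]{bhks} proposed an extension to every
$k<n-\dim X$. Let $X\subset\R^n$ be definable in a sharply o-minimal
structure with sharp derivatives, and remove the points where $X$ meets
some $(k+1)$-dimensional variety in positive dimension. They conjecture
that the number of remaining points of $X(k,g,h)$ is polynomial in
$g+h$. If $X$ is an analytic arc whose Zariski closure has dimension
$\kappa$, this is the assertion that
\begin{equation}\label{eq:conj}
  \#X(k,g,h)\le(g+h)^{O_X(1)}\qquad\text{whenever }\kappa\ge k+2.
\end{equation}

We fix some notation before stating our result. The disc of radius
$\rho$ about the origin is $D_\rho$, and $D:=D_1$. A map holomorphic on
a closed disc is assumed to extend to a larger disc. For
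$P\in\Z[x_1,\ldots,x_n]$ let $\|P\|$ be the sum of the absolute values
of the coefficients. The \emph{size} of $P$ is
$\max(\deg P,\log\|P\|)$. A \emph{relation} among complex numbers is a
non-zero integer polynomial that vanishes at them.

\begin{Def}\label{def:doubling}
  A holomorphic map $\phi:\bar D_2\to\C^n$ has \emph{polynomial
    doubling}, with exponent $\beta\in\N$, if for every $s\ge2$ and
  every integer polynomial $P$ of size at most $s$,
  \begin{equation}
    \max_{\bar D_2}|P\circ\phi|\le e^{s^\beta}\max_{\bar D}|P\circ\phi|.
  \end{equation}
\end{Def}

This property follows from any polynomial bound for the number of
intersections of the curve with algebraic hypersurfaces
(see~\secref{sec:examples}). Let $\kappa(\phi)$ be the transcendence
degree over $\Q$ of the field generated by the functions
$\phi_1,\ldots,\phi_n$. It is at least the dimension of the Zariski
closure of the image of $\phi$.

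\begin{Thm}\label{thm:main}
  Let $\phi:\bar D_2\to\C^n$ have polynomial doubling with exponent
  $\beta$, and suppose that $\kappa(\phi)\ge2k+2$. There is
  $A=A(k,\beta)$ such that for every $T\ge2$ the following holds at all
  but at most $T^A$ points $z\in\bar D$: some $k+1$ of the numbers
  $\phi_1(z),\ldots,\phi_n(z)$ satisfy no relation of size at most $T$.

  In particular, there is $A'=A'(n,\beta)$ such that $X=\phi(\bar D)$
  satisfies
  \begin{equation}
    \#X(k,g,h)\le(g+h)^{A'}\qquad\text{for all }g,h\ge1.
  \end{equation}
\end{Thm}

\begin{Thm}\label{thm:classes}
  The conclusions of Theorem~\ref{thm:main}, with exponents depending
  on the curve, hold for each of the following curves, provided that
  its Zariski closure has dimension at least $2k+2$.
  \begin{enumerate}
  \item A compact piece of a holomorphic curve $\psi:\Omega\to\C^n$,
    where $\Omega\subset\C$ is a domain and $\psi$ is definable in a
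    sharply o-minimal structure.
  \item A compact piece of a trajectory of a polynomial vector field
    over $\Qa$ that has constructible orbits in the sense of
    \cite{bin}.
  \item A trajectory $\Gamma$ with the arithmetic $D$-property, as in
    \cite[\S1.3]{bhks}.
  \end{enumerate}
\end{Thm}

The closest earlier results are in \cite{bhks}. Theorem~2 there gives a
bound polynomial in $h$ when $g$ is fixed. Theorem~4 there concerns the
curves in case~(3) and $k<\sqrt n-1$. It covers $\Gamma(k,g,h)$ by
polynomially many balls of radius $e^{-(g+h)}$, which is the weak form
of the conjecture \cite[Conjecture~3]{bhks}, but it does not bound the
number of points in a ball. Theorem~\ref{thm:classes} goes further in
three ways. It counts the points themselves, it replaces the condition
$n>(k+1)^2$ by $n\ge2(k+1)$, and in cases~(1) and~(2) it needs no
$D$-property. To our knowledge these are the first general cases
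of~\eqref{eq:conj} with $k\ge1$.

We do not prove the whole conjecture. For curves, the range
$k+2\le\kappa\le2k+1$ remains open; when $k=1$ this is the single case
$\kappa=3$. We also do not treat sets of higher dimension, or real arcs
for which no complex zero estimate is available.

\subsection{Application: values of solutions of linear differential equations}

Call an algebraic number \emph{of size at most $T$} if it satisfies a
relation of size at most $T$. A disc contains exponentially many such
numbers.

\begin{Cor}\label{cor:linear}
  Let $y=(y_1,\ldots,y_N)$ be a holomorphic solution of $y'=M(z)y$ in a
  domain $\Omega$, where $M$ has entries in $\Qa(z)$ and no poles in
  $\Omega$. Suppose that $\C(z,y)$ has transcendence degree $m\ge1$
  over $\C(z)$, and let $K\subset\Omega$ be compact. There is a
  constant $A$ such that for every $T\ge2$, and for all but at most
  $T^A$ algebraic numbers $z\in K$ of size at most $T$, some
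  $\lfloor(m+1)/2\rfloor$ of the values $y_i(z)$ satisfy no relation of
  size at most $T$.
\end{Cor}
\begin{proof}
  The graph of $y$ is a trajectory of a vector field over $\Qa$ with
  constructible orbits \cite[\S5.1]{bin}. Apply
  Theorem~\ref{thm:classes} with $k+1=\lfloor(m+1)/2\rfloor$. If $z$
  has size at most $T$, then $z$ is not one of the $k+1$ coordinates
  that the theorem provides.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Our starting point is the method of Binyamini \cite{bin}. There
Jensen's formula converts the size of a polynomial on a curve into a
count of its zeros, and the size is controlled by arithmetic: the
minors of an evaluation matrix are integer polynomials, which a
diophantine \L ojasiewicz inequality bounds from below away from their
common zeros. In \cite{bhks} a lower bound for polynomials on the curve
is combined with Philippon's criterion \cite{phi}. The admissible range
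of $k$ then depends on the exponent of that lower bound.

We keep the exchange between zeros and size, but we use a different
arithmetic input, since no lower bound holds under our assumptions. At
an exceptional point, the integer polynomials of size $\sigma$ may take
extremely small values. However, these values have only about
$\sigma^{k+1}$ different orders of magnitude. The principle that values
of many different magnitudes force a large rank goes back to
Nesterenko's linear independence criterion \cite{nes:linear}.

Take $n=2k+2$, and let $\sigma$ be a large power of $T$. As in
\cite{bhks}, the pigeonhole principle gives a function $f=P\circ\phi$,
with $P$ of size $\sigma$, that vanishes at about $\sigma^{k+2}$
prescribed exceptional points. This is far fewer than the number $r$ of
zeros that the doubling hypothesis allows. We show that suitably placed
zeros force more than $r$ zeros, which is a contradiction.

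Suppose that $f$ has roughly $\nu$ zeros in a disc, and that many of
them lie in a much smaller disc. By Jensen's formula, $\log|f|$ drops
by roughly $\nu u$ between the two discs, where $u$ is the logarithm of
the ratio of the radii. If this happens in many small discs, a
vanishing minor produces two functions whose logarithms differ by
roughly $\nu u$ at \emph{one} exceptional point
(Proposition~\ref{prop:compare}). We then say that the scale $\nu$ is
occupied. At a scale that is not occupied, $\nu$ zeros in a small disc
force many more zeros in the large one, at no cost. At an occupied
scale we pay for the same increase by prescribing more zeros. On the
other hand, each occupied scale multiplies the number of orders of
magnitude, because we can take products. The total cost is therefore
about $\sigma^{k+1}$, and we can afford $\sigma^{k+2}$.

This argument needs a tree of nested discs in which $u$ is nearly
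constant. The exceptional points may cluster in an arbitrary way, and
much of the work consists in finding such a tree. It is this step that
yields a count of points, and not only a cover by small balls.

\section{Preliminaries}
\label{sec:prelim}

We say that $\theta\in\C^n$ has \emph{type $(k,T)$} if every $k+1$ of
its coordinates satisfy a relation of size at most $T$. Here $k<n$. The
constants in this section depend only on $n$.

\subsection{Varieties and relations}

\begin{Lem}\label{lem:chow}
  Every point of $X(k,g,h)$ has type $(k,O(g+h))$.
\end{Lem}
\begin{proof}
  Let $\theta\in W$ and let $F(u_0,\ldots,u_k)$ be the Chow form of
  $W$, with coprime integer coefficients. It vanishes whenever the
  $k+1$ hyperplanes with coefficient vectors $u_j\in\C\times\C^n$ have
  a common point on $W$. Fix distinct indices $i_0,\ldots,i_k$, write
  $e_i$ for the standard basis of $\C^n$, and put
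  \begin{equation}
    G(a,y):=F\big((-y_0,e_{i_0}+a_0),\ldots,(-y_k,e_{i_k}+a_k)\big).
  \end{equation}
  This is a non-zero integer polynomial of size $O(g+h)$. It vanishes
  identically in $a$ after the substitution
  $y_j=\theta_{i_j}+a_j\cdot\theta$. Let $G_0$ be its part of lowest
  degree in $a$. The terms of that degree give
  $G_0(a,\theta_{i_0},\ldots,\theta_{i_k})\equiv0$. Any non-zero
  coefficient of $G_0$, viewed as a polynomial in $a$, is the required
  relation.
\end{proof}

\subsection{Values and their orders of magnitude}

For $s\ge1$ let $\cD_s(\theta)$ be the set of all numbers $\delta\ge1$
of the form
\begin{equation}
  \delta=\log|P(\theta)|-\log|P'(\theta)|,
\end{equation}
where $P,P'$ have size at most $s$ and do not vanish at $\theta$. The
first part of the next lemma is a crude version of known estimates for
arithmetic Hilbert functions, cf.~\cite{nes:hilbert}.

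\begin{Lem}\label{lem:values}
  There is an integer $c=c(n)\ge1$ with the following property. Let
  $T\ge2$ be an integer, let $\theta$ have type $(k,T)$, and put
  $\Lambda(s):=T^cs^{k+1}$. Then for every $s\ge1$:
  \begin{enumerate}
  \item The polynomials of size at most $s$ take at most
    $e^{\Lambda(s)}$ values at $\theta$.
  \item Among the numbers $\log|P(\theta)|$, where $P$ has size at most
    $s$ and $P(\theta)\neq0$, any set with mutual distances at least $1$
    has at most $\Lambda(s)$ elements.
  \item If $q,L\ge1$ are integers and
    $\delta_1,\ldots,\delta_L\in\cD_s(\theta)$ satisfy
    $\delta_{i+1}\ge4q\delta_i$, then $q^L\le\Lambda(Lqs)$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  For each set $I$ of $k+1$ indices choose a relation $F_I$ of size at
  most $T$ among those coordinates. Give $x^\alpha$ the weight
  $\sum_i\alpha_i(T+1)^{i-1}$. The monomials of $F_I$ have distinct
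  weights. Let $a_Ix^{\alpha_I}$ be the term of largest weight, so that
  $\alpha_I\neq0$, and put $a:=\prod_I|a_I|\le e^{O(T)}$. Call a
  monomial \emph{standard} if no $x^{\alpha_I}$ divides it. In a
  standard monomial at most $k$ exponents are $\ge T$.

  If $x^\alpha$ has weight at most $w$, then $a^w\theta^\alpha$ is an
  integer combination of the values of standard monomials of weight at
  most $w$, and the absolute values of the coefficients sum to at most
  $(ae^T)^w$. This follows by induction on $w$: if $x^{\alpha_I}$
  divides $x^\alpha$, then $F_I$ expresses $a\theta^\alpha$ through
  monomials of smaller weight. Take $w=\lceil s\rceil(T+1)^{n-1}$.
  There are at most $T^{O(1)}s^k$ standard monomials of weight at most
  $w$. For $P$ of size at most $s$, the number $a^wP(\theta)$ is a
  combination of their values with integer coefficients bounded by
  $\exp(T^{O(1)}s)$. This proves~(1).

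  Suppose that $m$ values have the separation in~(2). Their $2^m$
  subset sums are distinct, and are values of polynomials of size at
  most $s+\log m$. By~(1), $m\le T^{O(1)}(s+\log m)^{k+1}$. Hence
  $m\le T^{O(1)}s^{k+1}$, which gives~(2) after $c$ is increased.

  For~(3), write $\delta_i=\log|P_i(\theta)/P_i'(\theta)|$. The $q^L$
  products $\prod_iP_i^{m_i}(P_i')^{q-m_i}$ with $0\le m_i<q$ have size
  at most $Lqs$. Up to a common additive constant, the logarithms of
  their absolute values at $\theta$ are the sums $\sum m_i\delta_i$.
  These have mutual distances at least $1$, so~(2) applies.
\end{proof}

\subsection{Zeros and growth}

The following consequence of Jensen's formula is standard.

\begin{Lem}\label{lem:factor}
  Let $f\not\equiv0$ be holomorphic on $\bar D_2$, and suppose that
  $\max_{\bar D_2}|f|\le e^\nu\max_{\bar D}|f|$ with $\nu\ge1$. Write
  $f=pg$, where $p$ is the monic polynomial whose roots are the zeros
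  of $f$ in $D_{3/2}$, with multiplicities. Then $\deg p=O(\nu)$, and
  $|g'/g|=O(\nu)$ on $\bar D_{5/4}$.
\end{Lem}
\begin{proof}
  Dividing $f$ by the Blaschke product of $D_2$ with these zeros, and
  using the maximum principle, gives $\deg p=O(\nu)$. Now let $B$ be
  the Blaschke product of $D_{3/2}$ with the same zeros, and let
  $m=\max_{\bar D_{3/2}}|f|$. The function $\log|mB/f|$ is non-negative
  and harmonic in $D_{3/2}$, and it is at most $\nu$ at some point of
  $\bar D$. By Harnack's inequality its gradient is $O(\nu)$ on
  $\bar D_{5/4}$. The logarithmic derivative of $B/p$ is $O(\deg p)$
  there.
\end{proof}

\section{Geometry of the exceptional set}
\label{sec:geometry}

In this section and the next, $\phi$ is as in Theorem~\ref{thm:main}.
After discarding coordinates we may assume that $n=2k+2$ and that
$\phi_1,\ldots,\phi_n$ are algebraically independent over $\Q$. All
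constants depend only on $k$ and $\beta$. The exceptional set grows
with $T$, so we may assume that $T$ is an integer which is large in
terms of $k$ and $\beta$. Let $Z\subset\bar D$ be a finite set of
points at which $\phi(z)$ has type $(k,T)$. We have to show that
$\#Z\le T^{O(1)}$.

\subsection{The auxiliary functions}

With $c$ as in Lemma~\ref{lem:values}, put
\begin{equation}
  \begin{gathered}
    \e:=\frac1{10n},\qquad E:=70n,\qquad \sigma:=T^{c/\e},\\
    Q:=\lfloor\sigma^{\e/E}\rfloor,\qquad r:=\sigma^{\beta+n+1},\qquad R:=r^2.
  \end{gathered}
\end{equation}
Thus $\Lambda(s)=\sigma^\e s^{k+1}$, and $r\le Q^{O(1)}$. Let $\cE$ be
the set of functions $P\circ\phi$, where $P\neq0$ has size at most
$\sigma$. None of them vanishes identically. For a disc $\Delta$ we
write $\lambda\Delta$ for the concentric disc with $\lambda$ times the
radius.

At the cost of dividing $\#Z$ by $O(r^2)$, we may assume that $Z$ lies
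in a closed disc $\Delta_0$ of radius $1/(6r)$ centered in $\bar D$.
The functions in $\cE$ have the following properties.
\begin{itemize}
\item[(E1)] Each $f\in\cE$ factors as $f=p_fg_f$, where $p_f$ is a
  monic polynomial of degree at most $r$ and $\log|g_f|$ varies by at
  most $1$ on $3\Delta_0$. We call the roots of $p_f$ the \emph{roots}
  of $f$.
\item[(E2)] The linear span of $\cE$ has dimension at most $r$.
\item[(E3)] For $z\in Z$, the numbers $\log|f(z)|$ with $f\in\cE$ and
  $f(z)\neq0$ are covered by $r$ intervals of length $2$.
\item[(E4)] If $Y\subset Z$ and $\#Y\le\sigma^{k+2-2\e}$, then some
  $f\in\cE$ vanishes on $Y$.
\end{itemize}
Indeed, (E1) is Lemma~\ref{lem:factor}, (E2) holds because
$(\sigma+1)^n\le r$, and (E3) follows from Lemma~\ref{lem:values}(2).
For (E4), consider the polynomials of degree at most $\sigma$ with
integer coefficients in $[0,e^{\sigma/2}]$. They and their differences
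have size at most $\sigma$, and there are more than
$\exp(\sigma^{n+1-\e})$ of them. By Lemma~\ref{lem:values}(1) they take
at most $\exp(\#Y\cdot\Lambda(\sigma))\le\exp(\sigma^{n+1-\e})$ tuples
of values on $\phi(Y)$. So two of them agree there.

\subsection{Common scales}

Let $s$ be one of the two numbers $\sigma$ and $2r\sigma$. For
$z\in Z$ put
\begin{equation}
  \cS_s(z):=\{Q^j:\ j\in\Z_{\ge0},\ \cD_s(\phi(z))\cap[Q^j,Q^{j+1})\neq\emptyset\}.
\end{equation}
These sets have at most $L_0=O(1)$ elements. To see this, take every
third element of $\cS_s(z)$. This gives numbers
$\delta_1,\ldots,\delta_L\in\cD_s(\phi(z))$ with
$\delta_{i+1}\ge Q^2\delta_i$. By Lemma~\ref{lem:values}(3) we have
$Q^L\le\Lambda(LQs)\le L^{k+1}Q^{O(1)}$, and so $L=O(1)$.

By the sunflower lemma of Erd\H os and Rado \cite{er}, a family of $N$
sets of cardinality at most $L_0$, with repetitions allowed, has a
subfamily of at least $N^{1/(L_0+1)}/O(1)$ members in which every
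element that belongs to two members belongs to all. We apply this once
for each value of $s$ and replace $Z$ by the resulting subset. It is
enough to bound the cardinality of this subset. Put
\begin{equation}
  \cS_s:=\bigcap_{z\in Z}\cS_s(z),\qquad\text{so that }\#\cS_s\le L_0.
\end{equation}

\begin{Lem}\label{lem:seen}
  Let $\delta\ge1$. If $\cD_s(\phi(z))$ meets $[\delta,2\delta]$ for
  three different points $z\in Z$, then $\cS_s$ meets
  $[\delta/Q,2\delta]$.
\end{Lem}
\begin{proof}
  The interval $[\delta,2\delta]$ meets at most two of the intervals
  $[Q^j,Q^{j+1})$. So one of the corresponding numbers $Q^j$ belongs to
  two of the sets $\cS_s(z)$, and hence to all of them.
\end{proof}

\subsection{Chains}

We first show that $Z$ contains no long sequence approaching one point
geometrically.

\begin{Prop}\label{prop:annuli}
  For every $z_0\in Z$, the set $Z$ meets at most $\sigma^{O(1)}$ of the
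  annuli $\{e^{-j-1}<|z-z_0|\le e^{-j}\}$, $j\in\Z$.
\end{Prop}
\begin{proof}
  Write $t(z):=-\log|z-z_0|$. A \emph{chain} is a sequence of points of
  $Z\setminus\{z_0\}$ along which $t$ increases by at least $r^3$ at each
  step. It suffices to show that every chain has at most
  $\sigma^{O(1)}$ points. A \emph{run} is a set of consecutive points
  of a chain, and its \emph{hull} is the convex hull of its
  $t$-values. For $f\in\cE$ put
  \begin{equation}
    V_f(t):=-\log|g_f(z_0)|+\sum_\zeta\min(t,t(\zeta)),
  \end{equation}
  where $\zeta$ runs over the roots of $f$. This function is concave
  and piecewise affine, with integer slopes in $[0,r]$. We say that a
  point or a run is \emph{clear} for $f$ if no $t(\zeta)$ is within
  distance $1$ of its hull. On the hull of a clear run $V_f$ is affine.
  At a clear point, (E1) gives
  \begin{equation}\label{eq:tropical}
    -\log|f(z)|=V_f(t(z))+O(r).
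  \end{equation}

  \emph{Step 1.} Suppose we are given $2r^2$ disjoint runs of
  $m\ge20r$ points each, in a chain whose hull has length at most
  $\ell$. We claim that there are $f,f'\in\cE$, and two subruns of one
  of the given runs, with the following properties. Each subrun has at
  least $m/(5r)$ points and is clear for $f$ and $f'$. On their hulls
  $V_f-V_{f'}$ agrees with affine functions $h_-$ and $h_+$
  respectively, and is bounded by $2r\ell$. The slopes of $h_-$ and
  $h_+$ are distinct integers in $[-r,r]$, and $h_-=h_+$ at some point
  in the hull of the given run.

  By (E4), choose $f_i\in\cE$ vanishing at a middle point of the $i$-th
  run. These functions have at most $2r^3$ roots in all, so some point
  of the chain is clear for all of them. By (E3) at that point
  and~\eqref{eq:tropical}, there are $2r$ indices for which the
  functions $V_{f_i}$ agree up to $O(r)$ there. They then agree up to
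  $2r\ell$ on the hull of the chain. Let $f'$ be one of these $2r$
  functions. All but at most $r$ of the runs are clear for $f'$, so we
  can take $f=f_i$ among the $2r$ functions with the $i$-th run clear
  for $f'$. On the hull of this run $V_f-V_{f'}$ is concave, with a
  corner at the middle point. Since $f$ has at most $r$ roots, each
  side of the middle point contains a subrun of at least $m/(5r)$
  points that is clear for $f$. The two affine pieces have different
  slopes, and by concavity they cross between the two subruns.

  \emph{Step 2.} Suppose that a chain has at least $r^9$ points, steps
  at least $\gamma\ge r^3$, and a hull of length at most $\ell$. We
  claim that
  \begin{equation}\label{eq:chain-scale}
    \cS_{2r\sigma}\cap[\gamma/r,\ r^3\ell]\neq\emptyset.
  \end{equation}
  Apply Step~1 with $m=r^6$. One of the two slopes is non-zero. So
  there is a run of at least $r^4$ points, clear for two functions of
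  $\cE$, on which the difference of their $V$-functions is
  \begin{equation}
    \lambda(t)=a(t-t^*),\qquad 1\le|a|\le r,\qquad|\lambda|\le2r\ell.
  \end{equation}
  Inside this run choose $2r^2$ disjoint runs of $20r$ points, whose
  hulls are at distance at least $\gamma$ from $t^*$, and apply Step~1
  again. The resulting functions $h_\pm$ have different integer slopes
  and cross at distance at least $\gamma$ from $t^*$. Hence
  $|h_-(t^*)-h_+(t^*)|\ge\gamma$, and one of them, say $h$, has
  $|h(t^*)|\ge\gamma/2$. If $a'$ is the slope of $h$, then
  $ah-a'\lambda$ is the constant $ah(t^*)$. Its absolute value $\delta$
  lies in $[\gamma/2,4r^2\ell]$, as we see by evaluating on the subrun
  that belongs to $h$.

  This subrun has at least four points. At each of them,
  by~\eqref{eq:tropical}, $\delta$ differs by $O(r^2)$ from the
  logarithm of the absolute value of a quotient of two products, each
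  of at most $2r$ functions from $\cE$. Since $\delta\ge r^3/2$, the
  set $\cD_{2r\sigma}(\phi(z))$ meets $[3\delta/4,3\delta/2]$ at these
  points. Lemma~\ref{lem:seen} gives~\eqref{eq:chain-scale}.

  \emph{Step 3.} Suppose that a chain has more than $r^{14(L_0+1)}$
  points, with $t$-values $t_1<t_2<\cdots$. Put
  $\ell(m):=\min_j(t_{j+m}-t_j)$, and note that
  $\ell(qm)\ge q\ell(m)$. Let $m=r^{14i}$ with $0\le i\le L_0$. Choose
  $j$ with $t_{j+r^9m}-t_j=\ell(r^9m)$, and keep every $m$-th point
  between these two. By Step~2, the set $\cS_{2r\sigma}$ meets
  \begin{equation}
    [\,\ell(m)/r,\ r^3\ell(r^9m)\,].
  \end{equation}
  These $L_0+1$ intervals are disjoint, because
  $\ell(r^{14}m)\ge r^5\ell(r^9m)$. This contradicts
  $\#\cS_{2r\sigma}\le L_0$.
\end{proof}

\subsection{Cluster trees}

\begin{Lem}\label{lem:discs}
  There is $K=\sigma^{O(1)}$ such that if $m\ge2$ and $Y\subset Z$ has
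  at least $Km$ points, then there are $r^6$ closed discs $\Delta_i$
  centered in $Y$, each containing at least $m$ points of $Y$, with the
  discs $R\Delta_i$ pairwise disjoint.
\end{Lem}
\begin{proof}
  For $y\in Y$ let $\rho(y)>0$ be the radius of the smallest closed
  disc centered at $y$ that contains $m$ points of $Y$. Among the
  points not yet discarded, choose a center $y_0$ with $\rho(y_0)$
  minimal. Then discard every $y$ with $|y-y_0|\le2R\rho(y)$, and
  repeat. A later center $y_1$ satisfies
  $|y_1-y_0|>2R\rho(y_1)\ge R\rho(y_0)+R\rho(y_1)$, so the enlarged
  discs are disjoint.

  Cover the annulus $e^{-j-1}<|z-y_0|\le e^{-j}$ by $O(R^2)$ sets of
  diameter at most $e^{-j-1}/(2R)$. If one of these sets contains a
  point $y$ discarded at this step, its diameter is less than
  $\rho(y)$, so it contains fewer than $m$ points of $Y$. By
  Proposition~\ref{prop:annuli}, each step discards at most
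  $\sigma^{O(1)}m$ points. Thus $r^6$ steps are possible.
\end{proof}

\begin{Def}
  A \emph{cluster tree} is a finite rooted tree, with all leaves on the
  same level, in which every node other than a leaf has more than $r^5$
  children. Each node $b$ carries a closed disc $\Delta_b$, with center
  $z_b$ and radius $\rho_b$, and a set $Z_b\subset Z\cap\Delta_b$. We
  require the following.
  \begin{enumerate}
  \item $z_b\in Z_b$, $\#Z_b\ge3$ and $R\Delta_b\subset3\Delta_0$.
  \item The discs $R\Delta_b$ on any one level are pairwise disjoint.
  \item If $b'$ is a proper descendant of $b$, then
    $Z_{b'}\subset Z_b$ and
    \begin{equation}
      \tau(b,b'):=\log(\rho_b/\rho_{b'})\ge10\log R.
    \end{equation}
  \end{enumerate}
\end{Def}

In~(3) it follows that $R\Delta_{b'}\subset R\Delta_b$. The
\emph{height} of a node is the number of levels below it. If we take
the subtree below a node and delete some of its lower levels, the
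result is again a cluster tree.

\begin{Lem}\label{lem:tree}
  For every $H$ there is $A_0=A_0(H,k,\beta)$ such that if
  $\#Z\ge\sigma^{A_0}$, then there is a cluster tree of height $H$ in
  which every node other than a leaf has at least $r^6$ children.
\end{Lem}
\begin{proof}
  Apply Lemma~\ref{lem:discs} to $Z$, then to the part of $Z$ in each
  of the resulting discs, and so on, $11H+1$ times. If the points to
  which the lemma is applied lie in a disc $\Delta$ of radius $\rho$,
  then disjointness shows that each new disc $\Delta'$ has radius at
  most $2\rho/R$, and so $R\Delta'\subset3\Delta$. Take one disc of the
  first generation as the root, and keep every eleventh generation
  below it.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main-proof}

For a node $b$ of a cluster tree and $f\in\cE$, let $N_b(f)$ be the
number of roots of $f$ in $R\Delta_b$, with multiplicities. We say that
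$f$ is \emph{regular} at $b$ if $N_b(f)=0$. If $\zeta\notin R\Delta_b$,
then $\log|z-\zeta|$ varies by at most $5/R$ on $2\Delta_b$. By (E1),
\begin{equation}\label{eq:regular}
  \text{if $f$ is regular at $b$, then $\log|f|$ varies by at most $2$ on $2\Delta_b$.}
\end{equation}
Each $f\in\cE$ is regular at all but at most $r$ nodes on any one
level.

\subsection{From zeros to scales}

The next proposition turns a number of zeros into an order of magnitude
that is seen at every point of $Z$.

\begin{Prop}\label{prop:compare}
  Let $\tau_-$ and $\tau_+$ be the least and the largest value of
  $\tau$ in a cluster tree, let $b$ be a node of height at least $3$,
  and let $1\le\nu\le\nu'$. Suppose that there are distinct children
  $b_1,\ldots,b_{r^4}$ of $b$, a child $b_i'$ of each $b_i$, and
  functions $f_i\in\cE$ with
  \begin{equation}
    N_{b_i'}(f_i)\ge\nu,\qquad N_b(f_i)\le\nu'.
  \end{equation}
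  Then $\cS_\sigma$ meets $[\nu\tau_-/Q^2,\ Q\nu'\tau_+]$.
\end{Prop}
\begin{proof}
  The functions $f_j$ have at most $r^5$ roots in all. So $b$ has a
  child $b_0$, and each $b_i'$ has a child $b_i''$, at which all the
  $f_j$ are regular. Let $v_0$ be the center of $\Delta_{b_0}$ and
  $v_i$ the center of $\Delta_{b_i''}$. These points lie in $Z_b$.

  The distance from a root of $f_j$ in $R\Delta_b$ to $v_0$ or to $v_i$
  is between $e^{-\tau_+}\rho_b$ and $(R+1)\rho_b$. The other roots and
  the factor $g_{f_j}$ are handled as in~\eqref{eq:regular}. Hence
  \begin{equation}
    \big|\log|f_j(v_i)|-\log|f_j(v_0)|\big|\le2\nu'\tau_++2.
  \end{equation}
  By (E3) we can keep $r^3$ indices $j$ for which the numbers
  $\log|f_j(v_0)|$ differ by at most $2$. For these indices,
  \begin{equation}\label{eq:upper}
    \big|\log|f_j(v_i)|-\log|f_i(v_i)|\big|\le5\nu'\tau_+.
  \end{equation}
  Join $i$ to $j\neq i$ if $f_j$ is not regular at $b_i$ or $f_i$ is
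  not regular at $b_j$. Any $m$ vertices of this graph span at most
  $rm$ edges, so it has an independent set with at least $r^3/(2r+1)$
  elements. Keep $r+1$ indices from such a set. Then $f_j$ is regular
  at $b_i$ whenever $i\neq j$.

  The function $f_i$ has at least $\nu$ zeros within distance
  $(R+1)\rho_{b_i'}$ of $v_i$. Jensen's formula, on the disc of radius
  $\rho_{b_i}$ about $v_i$, gives a point $w_i\in2\Delta_{b_i}$ with
  \begin{equation}
    \log|f_i(w_i)|-\log|f_i(v_i)|\ge\nu\big(\tau_--\log(R+1)\big)\ge\tfrac34\nu\tau_-.
  \end{equation}
  By (E2) the minor $\det(f_j(w_i))$, of order $r+1$, vanishes. So this
  matrix is not strictly diagonally dominant, and there are $i\neq j$
  with $|f_j(w_i)|\ge|f_i(w_i)|/r$. Since $f_j$ is regular at $b_i$,
  \eqref{eq:regular} gives
  \begin{equation}
    \delta:=\log|f_j(v_i)|-\log|f_i(v_i)|\ge\tfrac34\nu\tau_--\log r-2\ge\tfrac12\nu\tau_-+4.
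  \end{equation}
  Here we used $\tau_-\ge20\log r$. By~\eqref{eq:upper} we also have
  $\delta\le5\nu'\tau_+$.

  Both functions are regular at $b_i''$. So $\log|f_j/f_i|$ lies in
  $[\delta-4,\delta+4]$ on $Z_{b_i''}$, which has at least three
  points. The proposition follows from Lemma~\ref{lem:seen}, applied
  with $\delta-4$.
\end{proof}

\subsection{Uniform trees}

Let $J$ be the least integer with $Q^J>r$. Then $J=O(1)$.

\begin{Prop}\label{prop:uniform}
  There is $A_1=O(1)$ such that if $\#Z\ge\sigma^{A_1}$, then there are
  a cluster tree of height $2J+1$ and a number $u$ such that the least
  value of $\tau$ in the tree is $u$ and the largest is at most $Qu$.
\end{Prop}
\begin{proof}
  We partition $[1,\infty)$ into $O(1)$ intervals. The \emph{short}
  intervals are those of the form $[Q^j,Q^{j+1})$ that meet
  $[s/r^2,sr^2]$ for some $s\in\cS_\sigma$. The \emph{long} intervals
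  are the connected components of what remains.

  Take a tree from Lemma~\ref{lem:tree}, with $H$ a large constant.
  Color each leaf by recording, for every pair of nodes $b,b'$ on its
  branch, the interval that contains $\tau(b,b')$. There are $O(1)$
  colors. Working upward, give each node the most frequent color among
  its children, and delete the other children with their descendants.
  Each remaining node other than a leaf keeps at least $r^6/O(1)>r^5$
  children. In the resulting cluster tree, the interval containing
  $\tau(b,b')$ depends only on the levels of $b$ and $b'$.

  The number of intervals does not depend on $H$. So if $H$ is large
  enough, Ramsey's theorem for pairs gives $2J+2$ levels for which this
  interval is always the same interval $I$. Take one node on the first
  of these levels, and keep its descendants on the others. In this
  cluster tree $[\tau_-,\tau_+]\subset I$.

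  Apply Proposition~\ref{prop:compare} at the root with $\nu=1$ and
  $\nu'=r$, taking for $f_i$ a function that vanishes at $z_{b_i'}$.
  This is possible by (E4). We obtain $s\in\cS_\sigma$ in
  $[\tau_-/r^2,r^2\tau_+]$. Thus $[s/r^2,sr^2]$ meets $I$, and $I$ is
  short. Take $u=\tau_-$.
\end{proof}

\subsection{Forcing zeros}

Fix a tree as in Proposition~\ref{prop:uniform}. We call an index
$j\in\{0,\ldots,J-1\}$ \emph{occupied} if $\cS_\sigma$ meets
$[Q^{j-2}u,Q^{j+3}u]$. For $0\le j\le J$, let $m_j$ be the number of
occupied indices less than $j$.

\begin{Lem}\label{lem:force}
  For $0\le j\le J$ and every node $b$ of height $2j+1$, there is a set
  $Y_b\subset Z_b$ with $\#Y_b\le Q^{m_j}$ such that every $f\in\cE$
  vanishing on $Y_b$ has $N_b(f)\ge Q^j$.
\end{Lem}
\begin{proof}
  For $j=0$ take $Y_b=\{z_b\}$. Suppose that the statement holds for
  some $j<J$, and let $b$ have height $2j+3$. Choose distinct children
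  $b_1,\ldots,b_{r^4}$ of $b$, and a child $b_i'$ of each $b_i$.

  If $j$ is occupied, let $Y_b$ be the union of the sets $Y_{b_i'}$ for
  $i\le Q$. The discs $R\Delta_{b_i'}$ are disjoint and lie in
  $R\Delta_b$, so this set has the required property.

  If $j$ is not occupied, we claim that one of the sets $Y_{b_i'}$ can
  serve as $Y_b$. Otherwise, for every $i$ there is $f_i\in\cE$ that
  vanishes on $Y_{b_i'}$ and has $N_b(f_i)<Q^{j+1}$. By induction
  $N_{b_i'}(f_i)\ge Q^j$. Proposition~\ref{prop:compare}, with
  $\nu=Q^j$ and $\nu'=Q^{j+1}$, then shows that $j$ is occupied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $\#Z\ge\sigma^{A_1}$, and put $m:=m_J$. Apply
  Lemma~\ref{lem:force} at the root. A function in $\cE$ has at most
  $r<Q^J$ roots, so there is a subset of $Z$ with at most $Q^m$ points
  on which no function in $\cE$ vanishes. By (E4),
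  \begin{equation}\label{eq:many}
    Q^m>\sigma^{k+2-2\e}.
  \end{equation}

  We now bound $m$ from above. Choose occupied indices
  $j_1<\cdots<j_L$ with $j_{i+1}-j_i\ge E$ and $m/E\le L\le J$. Fix
  $z\in Z$. Since $\cS_\sigma\subset\cS_\sigma(z)$, there are numbers
  \begin{equation}
    \delta_i\in\cD_\sigma(\phi(z))\cap[Q^{j_i-2}u,\,Q^{j_i+4}u].
  \end{equation}
  They satisfy $\delta_{i+1}\ge Q^{E-6}\delta_i$. Apply
  Lemma~\ref{lem:values}(3) with $q=Q^{E-7}\le\sigma^\e$. As $7/E=\e$,
  we get
  \begin{equation}\label{eq:few}
    Q^{m(1-\e)}\le q^L\le\Lambda(Jq\sigma)\le J^{k+1}\sigma^{k+1+(k+2)\e}.
  \end{equation}
  By~\eqref{eq:many}, the left hand side exceeds
  $\sigma^{k+2-(k+4)\e}$. Since $(2k+6)\e<1/2$ and $J=O(1)$, this
  contradicts~\eqref{eq:few} for large $T$.

  Hence $\#Z<\sigma^{A_1}$. Taking into account the reductions made
  in~\secref{sec:geometry}, the original set has at most $T^{O(1)}$
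  points. This is the first statement of the theorem. The second
  follows from Lemma~\ref{lem:chow}.
\end{proof}

\section{Curves with polynomial doubling}
\label{sec:examples}

\subsection{Valency and doubling}

The following is a classical length--area estimate, cf.~\cite{hay}.

\begin{Lem}\label{lem:valency}
  If $f$ is holomorphic on $\bar D_5$ and takes every value at no more
  than $p$ points, then $\max_{\bar D_2}|f|\le e^{45p}\max_{\bar D}|f|$.
\end{Lem}
\begin{proof}
  Let $m=\max_{\bar D}|f|$ and $M=\max_{\bar D_2}|f|=|f(w)|$, where
  $|w|=2$. For $1<\rho<3$ the circle $|z-w|=\rho$ meets $\bar D$, and
  by the maximum principle it contains a point where $|f|\ge M$. So the
  integral of $|f'/f|$ over the part of this circle where $m<|f|<M$ is
  at least $\log(M/m)$. Integrate over $\rho$ and apply the
  Cauchy--Schwarz inequality. By the area formula, the integral of
  $|f'/f|^2$ over $\{m<|f|<M\}$ is at most $2\pi p\log(M/m)$. Hence
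  \begin{equation}
    4\log^2(M/m)\le9\pi\cdot2\pi p\log(M/m).\qedhere
  \end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classes}}

In cases~(1) and~(2), cover the compact parameter set by finitely many
discs whose closed five-fold enlargements lie in the domain of the
curve, and rescale each disc to $D$. This gives holomorphic maps
$\phi:\bar D_5\to\C^n$, with $\kappa(\phi)\ge2k+2$ by the identity
theorem. By Theorem~\ref{thm:main} and Lemma~\ref{lem:valency}, it is
enough to find a constant $C$ with the following property: for every
complex polynomial $P$ of degree at most $d$, where $d\ge2$, the
function $P\circ\phi$ either vanishes identically or has at most $d^C$
zeros in $\bar D_5$.

In case~(1) the zero set has bounded format, and degree polynomial in
$d$. In a sharply o-minimal structure, the number of connected
components of such a set is polynomial in $d$ \cite{bnz:cells}. Sharp
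derivatives are not needed.

In case~(2) we use \cite[Theorem~1]{bin}. Let $\xi$ be a polynomial
vector field over $\Qa$ and $V$ an invariant variety over $\Qa$. One
says that $\xi$ has constructible orbits in $V$ if the pairs
$(p,q)\in V\times V$, with $q$ in the Zariski closure of the orbit of
$p$, form a constructible set. Consider a holomorphic map from a closed
disc to $V$ that is tangent to $\xi$ and whose image is not contained
in the singular locus of $\xi$. The theorem states that a polynomial of
degree $d$ which does not vanish identically on it has
$O(d^{2\kappa(\dim V+1)}\log d)$ zeros there, where $\kappa$ is the
dimension of the Zariski closure of the image. This is the required
bound.

In case~(3) we have $\Gamma=\gamma(\bar D_{1/e})$, with $\gamma$
holomorphic in $D$. The lower bound theorem of Binyamini and Salant, as
stated in \cite[\S1.5]{bhks}, gives a constant $C$ such that
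$\max_\Gamma|P|\ge\exp(-Cs^n)$ for every non-zero integer polynomial
$P$ of size at most $s$, where $s\ge2$. Put $\phi(z)=\gamma(z/e)$. Then
$|P\circ\phi|\le e^{O(s)}$ on $\bar D_2$, so $\phi$ has polynomial
doubling, and Theorem~\ref{thm:main} applies. \qed

\subsection{Concluding remarks}

The exponent $\beta$ affects the number of levels in the trees, and
therefore the exponent $A$, but it does not affect the range of $k$.
The exponent $A$ is effective. It involves a Ramsey number, and we have
not tried to make it small.

The condition $\kappa\ge2k+2$ is used only to compare~\eqref{eq:many}
with~\eqref{eq:few}. With $\kappa$ independent coordinates one can
prescribe about $\sigma^{\kappa-k}$ zeros, and forcing too many zeros
costs about $\sigma^{k+1}$ of them. Thus the argument needs
$\kappa-k>k+1$, and it gives no information in the remaining range
$k+2\le\kappa\le2k+1$ of~\eqref{eq:conj}.

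\begin{thebibliography}{10}

\bibitem{bin}
G.~Binyamini.
\newblock Zero counting and invariant sets of differential equations.
\newblock {\em Int. Math. Res. Not. IMRN}, (13):4119--4158, 2019.

\bibitem{bhks}
G.~Binyamini, N.~Hirata-Kohno, M.~Kawashima, and Y.~Salant.
\newblock Counting theorems for algebraic relations.
\newblock Preprint, arXiv:2604.15189, 2026.

\bibitem{bnz:cells}
G.~Binyamini, D.~Novikov, and B.~Zak.
\newblock Sharply o-minimal structures and sharp cellular decomposition.
\newblock Preprint, arXiv:2209.10972, 2022.

\bibitem{bnz:wilkie}
G.~Binyamini, D.~Novikov, and B.~Zak.
\newblock Wilkie's conjecture for {P}faffian structures.
\newblock {\em Ann. of Math. (2)}, 199(2):795--821, 2024.

\bibitem{er}
P.~Erd\H{o}s and R.~Rado.
\newblock Intersection theorems for systems of sets.
\newblock {\em J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{hay}
W.~K. Hayman.
\newblock {\em Multivalent functions}.
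\newblock Cambridge University Press, second edition, 1994.

\bibitem{nes:hilbert}
Yu.~V. Nesterenko.
\newblock Estimates for the characteristic function of a prime ideal.
\newblock {\em Math. USSR-Sb.}, 51:9--32, 1985.

\bibitem{nes:linear}
Yu.~V. Nesterenko.
\newblock On the linear independence of numbers.
\newblock {\em Moscow Univ. Math. Bull.}, 40(1):69--74, 1985.

\bibitem{phi}
P.~Philippon.
\newblock Crit\`eres pour l'ind\'ependance alg\'ebrique.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 64:5--52, 1986.

\bibitem{pw}
J.~Pila and A.~J. Wilkie.
\newblock The rational points of a definable set.
\newblock {\em Duke Math. J.}, 133(3):591--616, 2006.

\end{thebibliography}

\end{document}
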